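\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}
\renewcommand\d{\partial}
\def\eps{\varepsilon}
\newcommand{\RM}{{\mathbb{R}}}
\newcommand{\NM}{{\mathbb{N}}}
\newcommand{\ZM}{{\mathbb{Z}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\allowdisplaybreaks[3]

\title{Global Subharmonic Dynamics of the Korteweg-de Vries / Kuramoto-Sivashinsky Equation in the KdV Limit}
\author{Claude}
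\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Korteweg-de Vries / Kuramoto-Sivashinsky equation on a circle of arbitrary length $L$, in the limit of weak dissipation and for data of arbitrary size. The existing stability theory describes only small neighborhoods of wave trains. We compute in closed form the averaged equation for the KdV actions and find that it has global Lyapunov functions. They force every spectral gap with a linearly damped wave number to close. Hence all solutions of the averaged equation converge to a compact set of finite-gap KdV solutions. The genus on this set is at most the number of linearly unstable wave numbers, which is optimal, and the amplitude and all derivatives are bounded by constants independent of $L$. If only one wave number is unstable, every solution in which that mode is present converges to a single cnoidal wave train. The same conclusions hold for the stationary measures of the PDE itself, once resonances are removed by a vanishingly small noise.
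\end{abstract}

\section{Introduction}\label{S:intro}

This paper concerns the large-data dynamics of the Korteweg-de Vries / Kuramoto-Sivashinsky (KdV/KS) equation
\begin{equation}\label{e:ks}
u_t+\eps u_{xxx}+\delta\left(u_{xx}+u_{xxxx}\right)+uu_x=0,\qquad \eps^2+\delta^2=1,
\end{equation}
a standard model for waves on a liquid film running down an incline \cite{CD}. For $\eps=0$ it is the chaotic Kuramoto-Sivashinsky equation. We work at the other end of the family, the KdV limit $\delta\to0^+$, which describes the onset of instability of the flat film.

In this limit, the wave trains of \eqref{e:ks} are close to cnoidal waves whose amplitude is selected by their period $T$ \cite{EMR}. They are diffusively spectrally stable for $T$ between about $8.5$ and $26.1$ \cite{BN,JNRZ15,Ba}. Such waves are nonlinearly stable to small localized perturbations \cite{BJNRZ13}. Johnson and Perkins \cite{JP} proved that they are also stable to small subharmonic, i.e.\ $NT$-periodic, perturbations, with a threshold and a decay rate independent of $N$.

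These results are local, while the phenomenon behind them is global. Kawahara \cite{Ka} observed numerically that strong dispersion organizes irregular data into rows of equal pulses, and Ercolani, McLaughlin and Roitner \cite{EMR} followed this process through the KdV spectral transform. One would therefore like to know what becomes of a subharmonic perturbation of \emph{arbitrary} size, and whether the answer is uniform in $N$. Equivalently, one asks for the global dynamics on a circle of length $L=NT$. The rigorous results known to us concern the existence and size of the attractor. Its $L^2$ diameter is bounded as $\delta\to0$ with $L$ fixed \cite{KTZ}, by the method of \cite{NST,Go}. The available bounds grow with $L$, even for $\eps=0$ \cite{GJO,IKX}, and they do not say what the solutions on the attractor look like.

\begin{remark}\label{r:scaling}
A Galilean boost removes the mean of $u$. Setting $u=-6\eps q$ and $\nu=\delta/\eps$, and taking $\eps t$ as the new time, turns \eqref{e:ks} into
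\begin{equation}\label{e:q}
q_t=6qq_x-q_{xxx}+\nu Pq,\qquad P:=-\d_x^2-\d_x^4 .
\end{equation}
We use this form throughout, in the Sobolev spaces $H^m_0$ of real $L$-periodic functions with mean zero.
\end{remark}

Fix $L>2\pi$ and put $k_n=2\pi n/L$. The $n$th Fourier mode of the flat state grows at the rate $\nu k_n^2(1-k_n^2)$, so the number of unstable wave numbers is
\[
n_*:=\#\{n\geq1:k_n<1\}<L/2\pi .
\]
For $\nu=0$ the phase space is foliated by invariant tori, the isospectral sets of Hill's operator $-\d_x^2+q$. They are labeled by actions $J_n\geq0$, and $J_n$ vanishes exactly when the $n$th spectral gap is closed; see Section \ref{S:hill}. For small $\nu$ the actions drift on the slow time scale $\tau=\nu t$, and the classical description of this drift is by averaging.

\begin{definition}\label{d:av}
For a function $F$ of the actions, $\dot F$ denotes the average of $dF(q)Pq$ over the isospectral torus. The \emph{averaged equation} is
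\begin{equation}\label{e:av}
\frac{dJ_n}{d\tau}=\dot J_n,\qquad n\geq1.
\end{equation}
Its solutions are required to be continuous in the norm $\sum n^9|J_n|$, which corresponds to $H^4_0$.
\end{definition}

We write $E=L^{-1}\int_0^Lq^2\,dx$ and $V_j=\sum_{n\geq j}J_n$, and define
\[
\cF_L:=\left\{q\in H^4_0:\ J_n=0\text{ for all }n>n_*,\quad E\leq\tfrac9{64},\quad V_1\leq\tfrac{27}4\right\}.
\]
This is a compact set of finite-gap potentials, in which only gaps with linearly unstable wave numbers can be open.

\begin{theorem}[Uniform Finite-Gap Attractor]\label{T:main}
For every $L>2\pi$ the following hold.
\begin{itemize}
\item[(i)] On all of $H^4_0$, and for every $j>n_*$,
\begin{equation}\label{e:lyap}
\left(e^{E/2}V_j\right)^{\displaystyle\cdot}\leq-\tfrac53E\,e^{E/2}V_j,\qquad
\dot E\leq E-\tfrac{64}9E^2,\qquad \dot V_1\leq\tfrac{27}4-V_1 .
\end{equation}
Where $E\leq1$, the rate $\frac53E$ may be replaced by $\frac53E+2(k_j^2-1)$.
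\item[(ii)] Every solution of \eqref{e:av} converges to $\cF_L$ in $H^4_0$ as $\tau\to\infty$. The number $n_*$ is optimal: there are bounded solutions, defined for all $\tau\in\RM$, on which the first $n_*$ gaps are all open.
\item[(iii)] Every $q\in\cF_L$ satisfies $-\frac{25}8\leq q\leq\frac58$ and $\|\d_x^mq\|_{L^\infty}\leq C_m$, with $C_m$ independent of $L$.
\item[(iv)] If $L\leq4\pi$, every solution with $J_1(0)>0$ converges to the set of translates of $q_L$. Here $q_L$ is the unique cnoidal wave with mean zero and minimal period $L$ that satisfies $\int q_x^2=\int q_{xx}^2$.
\end{itemize}
\end{theorem}

Thus the linear dispersion relation of the flat state decides exactly which nonlinear modes can survive, however large the data and however long the circle. On $\cF_L$ the averaged equation is an explicit system of $n_*$ ordinary differential equations, given in Proposition \ref{p:av}. The wave $q_L$ is the KdV limit of the wave train constructed in \cite{EMR}.

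Averaging can fail on resonant tori, those on which the KdV frequencies of the open gaps satisfy a nontrivial integer relation. As in the work of Kuksin and Piatnitski \cite{KuP}, we remove this obstruction by a small random force:
\begin{equation}\label{e:sq}
dq=\left(6qq_x-q_{xxx}+\nu Pq\right)dt+\sigma\sqrt\nu\sum_{i\geq1}\gamma_ie_i\,d\mathsf w_i(t).
\end{equation}
Here $\{e_i\}$ is the trigonometric basis of $H^0_0$, the $\mathsf w_i$ are independent Brownian motions, and the constants $\gamma_i\neq0$ decay faster than any power. Let $\mathcal M_{\nu,\sigma}$ be the set of stationary probability measures of \eqref{e:sq}. It contains all limit points of the time-averaged laws of every solution.

\begin{theorem}[Long-Time Statistics in the KdV Limit]\label{T:pde}
For every $L>2\pi$, $m\in\NM$ and $\eta>0$,
\[
\lim_{\sigma\to0^+}\ \limsup_{\nu\to0^+}\ \sup_{\mu\in\mathcal M_{\nu,\sigma}}\mu\left\{q:\operatorname{dist}_{H^m}(q,\cF_L)\geq\eta\right\}=0 .
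\]
If $L\leq4\pi$, then $\cF_L$ may be replaced by the set of translates of $q_L$. For the deterministic equation \eqref{e:q}, any weak limit as $\nu\to0$ of invariant measures is supported in $\cF_L$, provided it gives zero mass to the resonant tori.
\end{theorem}

The main difficulty is that $\dot J_n$ is an integral over a torus of arbitrary dimension, on which $q$ is not small. We overcome it in three steps. First, the conservation laws of the KdV hierarchy reduce this integral to a single integral over the $n$th gap. Second, the resulting local growth rate turns out to be $1$ minus a sum of nonnegative terms, the first of which is the square of a normalized velocity. Third, a potential-theoretic argument compares this velocity with $k_n^2$. The comparison is made for all gaps above a given one together, since neighboring gaps exchange action.

Averaged equations for perturbed multiphase KdV waves go back to \cite{FM,Kr}; see \cite{HK} for the periodic problem. The link between mean fluxes and Abelian differentials is due to \cite{FFM}, and the reduction of general torus averages to Abelian integrals appears in \cite{Sm}. Lemma \ref{l:dc} is the classical div-curl identity, a version of which is applied to the Kuramoto-Sivashinsky equation in \cite{GJO}. The density $\rho$ of Section \ref{S:growth} comes from the double commutation method \cite{GT}. Comb maps were introduced in \cite{MO} and are used to estimate actions in \cite{Ko}. In Section \ref{S:noise} we adapt the averaging scheme of \cite{KuP} and the local time argument of \cite{Sh}. A finite-dimensional large-dispersion limit was found for a Ginzburg-Landau equation in \cite{KTZ}, where the fast flow is linear. To our knowledge, Propositions \ref{p:av}, \ref{p:sos} and \ref{p:flux} and the resulting Lyapunov functions are new.

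We point out three limitations. The limit $\nu\to0$ is taken with $L$ fixed, so it is the limiting bounds, and not the rate of approach, that are uniform in $L$. We do not prove that the deterministic equation avoids resonances. Finally, for $L>4\pi$ we do not determine the dynamics inside $\cF_L$, and in particular we do not prove that typical solutions converge to wave trains there.

\

The paper is organized as follows. Section \ref{S:prelim} collects the facts we need about Hill's operator and the KdV hierarchy. Section \ref{S:growth} computes the averaged equation and puts it in sum-of-squares form. Theorem \ref{T:main} is proved in Section \ref{S:global} and Theorem \ref{T:pde} in Section \ref{S:noise}. One algebraic computation is deferred to Appendix \ref{A:alg}.

\section{Preliminaries}\label{S:prelim}

\subsection{Hill's Operator \& Birkhoff Coordinates}\label{S:hill}

We write the spectral problem as
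\begin{equation}\label{e:hill}
-\psi_{xx}+q\psi=\tfrac z4\psi,
\end{equation}
so that for $q=0$ the $n$th gap sits at $z=k_n^2$. Let $z_0$ be the bottom of the spectrum and $\Gamma_n=(z_n^-,z_n^+)$ the $n$th gap. For $z\in\Gamma_n$ the Floquet multipliers have moduli $e^{\mp Ly(z)/2}$ with $y(z)>0$. The function $y$ vanishes at the edges of $\Gamma_n$ and has a single critical point, where it takes its maximum $h_n$. Up to a constant factor, the KdV actions are
\[
J_n=\int_{\Gamma_n}y\,dz .
\]

\begin{proposition}[Birkhoff Coordinates \cite{KP}]\label{p:birk}
There is a map $q\mapsto(v_n)_{n\geq1}$ which, for every integer $m\geq0$, is a real-analytic diffeomorphism from $H^m_0$ onto the space of complex sequences with $\sum n^{2m+1}|v_n|^2<\infty$. It satisfies $|v_n|^2=J_n$ and $\sum k_nJ_n=2\pi E$, and its differential at $0$ is a weighted Fourier transform. The isospectral sets are the orbits of the rotations $v_n\mapsto e^{i\theta_n}v_n$. Each flow of the KdV hierarchy acts by rotations, with frequencies that depend only on the actions. The frequencies $\omega_n$ of KdV itself are real-analytic on $H^1_0$. If finitely many actions are small and the others vanish, then $\omega_n=k_n^3-c_LJ_n+\mathcal O(|J|^2)$ with $c_L>0$.
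\end{proposition}

We write $\av{\cdot}$ for the average over $x$ and over the isospectral torus with its Haar measure, and set
\[
S=\av{q^3},\qquad D_1=\av{q_x^2},\qquad D_2=\av{q_{xx}^2}.
\]
The function $\dot J_n$ is smooth on $H^4_0$, is rotation invariant, and vanishes where $v_n=0$. By Taylor's formula in $v_n$,
\begin{equation}\label{e:Gn}
\dot J_n=J_nG_n,\qquad G_n\text{ is continuous on }H^4_0,\qquad G_n(0)=2k_n^2(1-k_n^2).
\end{equation}
The functions $E$ and $V_j$ are smooth on $H^0_0$, so $\dot E$ and $\dot V_j$ are continuous on $H^4_0$. Truncating the sequence $(v_n)$ approximates any $q$ by finite-gap potentials without increasing $E$. It therefore suffices to prove Theorem \ref{T:main}(i) for finite-gap $q$, and we assume $q$ is finite-gap until Section \ref{S:proof}.

We use the following standard facts \cite{KP,GH}. Let $\psi_\pm$ be the Floquet solutions decaying at $\pm\infty$, with $\psi_+\psi_-'-\psi_+'\psi_-=1$, and let $g=\psi_+\psi_-$ be the diagonal Green's function. Primes on functions of $x$ denote $x$-derivatives. Then $g'''=(4q-z)g'+2q'g$. There are Dirichlet eigenvalues $\mu_n(x)\in\overline{\Gamma_n}$ such that
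\begin{equation}\label{e:trace}
g=\frac1{\sqrt{z_0-z}}\prod_n\frac{\mu_n-z}{\sqrt{(z_n^--z)(z_n^+-z)}},\qquad
4q=z_0+\sum_n\left(z_n^-+z_n^+-2\mu_n\right).
\end{equation}
Moreover, for $z$ in a gap,
\begin{equation}\label{e:grad}
\d_zy=-\frac1{2L}\int_0^Lg\,dx,\qquad dJ_n(q)f=\frac2L\int_{\Gamma_n}\int_0^Lgf\,dx\,dz .
\end{equation}

\subsection{The KdV Hierarchy \& Averaged Conservation Laws}

For large $|z|$ we have $\sqrt{-z}\,g=\sum_{j\geq0}g_jz^{-j}$, where
\begin{equation}\label{e:gj}
g_0=1,\quad g_1=2q,\quad g_2=6q^2-2q'',\quad g_3=20q^3-10q'^2-20qq''+2q'''' .
\end{equation}
In general $g_{j+1}$ equals $2(-1)^j\d_x^{2j}q$ plus a polynomial in $q,\dots,\d_x^{2j-2}q$. The $j$th flow of the hierarchy is $q_t=\frac12g_{j+1}'$, so $j=0$ is translation and $j=1$ is KdV. It is the compatibility condition for \eqref{e:hill} and
\begin{equation}\label{e:lax}
\psi_t=B_j\psi'-\tfrac12B_j'\psi,\qquad B_j=\sum_{i\leq j}g_iz^{j-i}.
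\end{equation}
All these flows preserve Haar measure, so the $t$-derivative of a smooth function on the torus has average zero.

\begin{lemma}\label{l:dc}
Let $a,b,A,B$ be smooth functions of $x$ and of the point on the torus. Suppose that $a_t=A_x$ and $b_t=B_x$ along one flow of the hierarchy, and that the spatial means of $a$ and $b$ are constant on the torus. Then
\[
\av{aB-bA}=\av a\av B-\av b\av A .
\]
\end{lemma}

\begin{proof}
Let $\bar A$ be the spatial mean of $A$. The $t$-derivative of $\int_0^Lb\,\d_x^{-1}(a-\av a)\,dx$ equals $\int_0^L\left((A-\bar A)b-(a-\av a)B\right)dx$, and its torus average vanishes.
\end{proof}

\begin{lemma}\label{l:energy}
We have $\dot E\leq E-\frac{64}9E^2$ and $|S|\leq\frac32E-\frac34\dot E$.
\end{lemma}

\begin{proof}
Along KdV, $q_t=(3q^2-q'')_x$ and $(q^2)_t=(4q^3-2qq''+q'^2)_x$. Lemma \ref{l:dc} gives $\av{q^4}+3E^2=\frac32\av{q^2q''}$. With $X^2=\av{(q^2-E)^2}$, this implies
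\[
X^2+4E^2\leq\tfrac32X\sqrt{D_2}.
\]
Hence $4E^2\leq\frac9{16}D_2$ and $X\leq\frac32\sqrt{D_2}$. Since $2D_1\leq E+D_2$, we have $\dot E=2(D_1-D_2)\leq E-D_2$, and the first bound follows. For the second,
$|S|=\left|\av{q(q^2-E)}\right|\leq\sqrt E\,X\leq\frac34(E+D_2)\leq\frac34(2E-\dot E)$.
\end{proof}

\section{Averaged Growth Rates of the Spectral Gaps}\label{S:growth}

Throughout this section $z$ lies in an open gap. Define
\[
N(x)=\int_x^\infty\psi_+^2\,dx,\qquad \rho=\frac{\psi_+^2}N=-\d_x\log N .
\]
Then $\rho$ is positive and periodic, and its spatial mean is $y$. With $\dot B_j=\d_zB_j$, introduce the linear differential expressions
\begin{equation}\label{e:Fj}
F_j[\phi]=B_j\phi+2\left(\dot B_j\phi''-\dot B_j'\phi'+\dot B_j''\phi\right)-2(4q-z)\dot B_j\phi .
\end{equation}
In particular $F_0[\phi]=\phi$, and
\begin{equation}\label{e:F12}
\begin{aligned}
F_1[\phi]&=2\phi''+3(z-2q)\phi,\\
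F_2[\phi]&=4(z+q)\phi''-4q'\phi'+\left(5z^2-10zq-10q^2+2q''\right)\phi .
\end{aligned}
\end{equation}
Finally, set
\[
Y_j(z)=\av{\frac{F_j[\psi_+^2]}N},\qquad f_j(z)=\frac{\av{F_j[g]}}{2j+1},
\]
so that $Y_0=y$ and $f_0=\av g$.

\begin{lemma}\label{l:flux}
Along the $j$th flow, $g_t=\d_xF_j[g]$ and $\rho_t=\d_x\left(F_j[\psi_+^2]/N\right)$. Moreover, $Y_j$ tends to zero at the edges of the gap, and
\[
\d_zY_j=-\tfrac{2j+1}2f_j .
\]
\end{lemma}

\begin{proof}
Put $\lambda=z/4$ and $\Psi=(\psi,\psi')^T$. Write \eqref{e:hill} and \eqref{e:lax} as $\Psi_x=U\Psi$ and $\Psi_t=U_j\Psi$, where
\[
U=\begin{pmatrix}0&1\\q-\lambda&0\end{pmatrix},\qquad
U_j=\begin{pmatrix}-\frac12B_j'&B_j\\(q-\lambda)B_j-\frac12B_j''&\frac12B_j'\end{pmatrix}.
\]
For any solution, the identity $\psi'^2=\frac12(\psi^2)''-(q-\lambda)\psi^2$ gives
\[
\det\left(\Psi,\d_\lambda U\,\Psi\right)=-\psi^2,\qquad \det\left(\Psi,\d_\lambda U_j\,\Psi\right)=-F_j[\psi^2].
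\]
The matrices are traceless, so the associated bilinear forms are symmetric and these identities can be polarized.

Let $\Psi_\pm$ solve both equations and be the Floquet solutions at $t=0$, chosen smoothly in $\lambda$. They remain Floquet solutions with Wronskian one. Write $\d_\lambda\Psi_+=\alpha\Psi_++\beta\Psi_-$. Variation of constants gives
\[
\alpha_x=g,\qquad\alpha_t=F_j[g],\qquad\beta_x=-\psi_+^2,\qquad\beta_t=-F_j[\psi_+^2].
\]
Since $\beta=\det(\Psi_+,\d_\lambda\Psi_+)$ decays at $+\infty$, we have $\beta=N$. Both conservation laws follow.

Next, an integration by parts gives
\[
\d_\lambda N=2\int_x^\infty\left(\alpha\psi_+^2+Ng\right)dx=2\alpha N+4\int_x^\infty Ng\,dx .
\]
Thus $\d_\lambda\log N=2\alpha+h$, where $h=4N^{-1}\int_x^\infty Ng\,dx$. The function $h$ does not depend on the normalization of $\psi_+$, so it is periodic in $x$ and smooth on the torus. Differentiating in $t$,
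\[
-\d_\lambda\left(F_j[\psi_+^2]/N\right)=2F_j[g]+h_t .
\]
Averaging yields the formula for $\d_zY_j$.

Finally, $N=(1-e^{-Ly})^{-1}\int_x^{x+L}\psi_+^2$, while $|F_j[\psi_+^2]|\leq C\int_x^{x+L}\psi_+^2$ uniformly on the gap and on the torus. Hence $|Y_j|\leq Cy$.
\end{proof}

\begin{proposition}[The Averaged Equation]\label{p:av}
For every open gap, $\dot J_n=\int_{\Gamma_n}G\,y\,dz$, where
\begin{equation}\label{e:G}
G\,y=-Y_2+\tfrac43(z+1)Y_1-\left(z^2+2z+14E\right)y .
\end{equation}
\end{proposition}

\begin{proof}
We show in Appendix \ref{A:alg} that $\av{g(q''+q'''')}=\sum_{j=0}^3c_j(z)f_j$, with
\begin{equation}\label{e:cj}
\begin{aligned}
&c_3=-\tfrac56,\qquad c_2=\tfrac54z+\tfrac34,\qquad c_1=-\tfrac12z^2-z-3E,\\
&c_0=\tfrac1{12}z^3+\tfrac14z^2+\tfrac72Ez+\tfrac12E-\tfrac13(8S+D_1).
\end{aligned}
\end{equation}
By \eqref{e:grad}, Lemma \ref{l:flux} and an integration by parts,
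\[
\dot J_n=-2\int_{\Gamma_n}\sum_jc_jf_j\,dz=-4\int_{\Gamma_n}\sum_j\frac{\d_zc_j}{2j+1}\,Y_j\,dz .
\]
This is the claim.
\end{proof}

The next result contains the sign information on which everything else rests.

\begin{proposition}[Sum of Squares]\label{p:sos}
Let $w=Y_1/(3y)$. Then
\begin{equation}\label{e:sos}
G\leq1-w^2-(z+1-2w)^2-4E-\tfrac49y^4 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi=\psi_+^2=\rho N$. Then $\phi'/N=\rho'-\rho^2$ and $\phi''/N=\rho''-3\rho\rho'+\rho^3$. By \eqref{e:F12}, the KdV flux of $\rho$ is
\[
\Phi:=F_1[\phi]/N=2\rho''-6\rho\rho'+2\rho^3+3(z-2q)\rho .
\]
Put $W=z-2q-2\rho'+\frac23\rho^2$. Integrating by parts, we find $Y_1=3\av{\rho W}$ and
\begin{equation}\label{e:Y2}
Y_2=\av{\rho\left(5z^2-10zq-10q^2+10q''\right)+10q'\rho^2+4(z+q)\rho^3}.
\end{equation}
We use three identities:
\begin{align}
\av{\rho q''+q'\rho^2}&=\av{\rho(3q^2-zq)-\tfrac23q\rho^3}-Ey,\label{e:i1}\\
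\av{q\rho\rho'}&=-\av{\rho\rho'^2},\label{e:i2}\\
\av{(4q-z)\rho^3}&=\av{\rho^5-5\rho\rho'^2}.\label{e:i3}
\end{align}
The first is Lemma \ref{l:dc} for $\rho$ and $q$ along KdV, namely $\av{\rho(3q^2-q'')-q\Phi}=3Ey$. The second is $0=\av{\rho\rho_t}=-\av{\rho'\Phi}$. For the third, divide the identity $2\phi\phi''-\phi'^2=(4q-z)\phi^2$ by $N^2$ to get
\[
2\rho\rho''-\rho'^2-4\rho^2\rho'+\rho^4=(4q-z)\rho^2,
\]
then multiply by $\rho$ and average.

Inserting \eqref{e:i1} into \eqref{e:Y2}, and using \eqref{e:i2} to expand $\av{\rho W^2}$, we obtain
\begin{align*}
Y_2+10Ey&=\av{5\rho(z-2q)^2+\left(4z-\tfrac83q\right)\rho^3},\\
\av{\rho W^2}&=\av{\rho(z-2q)^2-4\rho\rho'^2+\tfrac43(z-2q)\rho^3+\tfrac49\rho^5}.
\end{align*}
By \eqref{e:i3}, these combine to
\[
Y_2+10Ey=\av{5\rho W^2+\tfrac{20}3\rho\rho'^2+\tfrac49\rho^5}\geq5w^2y+\tfrac49y^5 .
\]
The last step is Jensen's inequality, since $\rho>0$, $\av\rho=y$ and $\av{\rho W}=wy$. Now \eqref{e:G} gives
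$G\leq-5w^2+4(z+1)w-z^2-2z-4E-\frac49y^4$, which is \eqref{e:sos}.
\end{proof}

For a small gap over the flat state, $w\approx z\approx k_n^2$, and the right side of \eqref{e:sos} reduces to the linear growth rate $2k_n^2(1-k_n^2)$. In general \eqref{e:sos} shows that $G<0$ wherever $w\geq1$. It remains to relate $w$ to $k_n^2$ for large potentials.

\section{Uniform Global Dynamics}\label{S:global}

\subsection{The Comb Domain \& the Exchange of Action}

The functions $f_0=\av g$ and $f_1=\av{(z-2q)g}$ are analytic off the spectrum. For $\Im z>0$ set
\[
K(z)=-\frac i2\int_{z_0}^zf_0\,dz,\qquad \Omega(z)=-\frac{3i}2\int_{z_0}^zf_1\,dz .
\]
The quasimomentum $K$ maps the upper half-plane conformally onto the first quadrant with the slits $\{k_n+is:0<s\leq h_n\}$ removed, and $K=k_n+iy$ on $\Gamma_n$ \cite{MO}. By \eqref{e:trace}, $g$ is real below $z_0$ and in the gaps, and is purely imaginary on the bands. Together with Lemma \ref{l:flux}, this shows that $\Omega$ is imaginary below $z_0$ and real on the bands, and that on each gap $\Re\Omega$ is constant and $\Im\Omega=Y_1$.

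We regard $z$ and $\Omega$ as functions of $K$. By reflection they extend, as an even and an odd function, to the plane with the slits $\{\pm k_n+is:|s|\leq h_n\}$ removed. From \eqref{e:gj},
\begin{align*}
\sqrt{-z}\,f_0&=1+6Ez^{-2}+(20S+10D_1)z^{-3}+\mathcal O(z^{-4}),\\
\sqrt{-z}\,f_1&=z+2Ez^{-1}+(8S+6D_1)z^{-2}+\mathcal O(z^{-3}).
\end{align*}
We integrate these expansions. The constants of integration vanish, because $K$ and $\Omega$ are real for large positive $z$ and imaginary for large negative $z$. This gives
\begin{align*}
K&=z^{1/2}-2Ez^{-3/2}-(4S+2D_1)z^{-5/2}+\cdots,\\
\Omega&=z^{3/2}-6Ez^{-1/2}-(8S+6D_1)z^{-3/2}+\cdots,
\end{align*}
and hence
\begin{equation}\label{e:inf}
z-K^2=4EK^{-2}+\mathcal O(K^{-4}),\qquad \Omega-K^3=4SK^{-3}+\mathcal O(K^{-5}).
\end{equation}

For $0\leq s\leq h_n$, let $z_{\rm l}(s)\leq z_{\rm r}(s)$ be the two points of $\overline{\Gamma_n}$ at which $y=s$. They correspond to the left and right sides of the slit. Put
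\[
a_n(s)=z_{\rm r}-z_{\rm l},\qquad b_n(s)=Y_1(z_{\rm r})-Y_1(z_{\rm l}),\qquad \beta_n=\int_0^{h_n}s\,b_n\,ds,
\]
and extend $a_n$ evenly and $b_n$ oddly. On $[0,h_n]$ the function $a_n$ decreases to zero, and $J_n=\int_0^{h_n}a_n\,ds=-\int_0^{h_n}s\,a_n'\,ds$. The jumps of $z$ and $\Omega$ across the slit are $a_n$ and $ib_n$, so Cauchy's formula gives
\begin{equation}\label{e:cauchy}
\begin{pmatrix}z-K^2\\ \Omega-K^3\end{pmatrix}
=\frac1{2\pi}\sum_n\int_{-h_n}^{h_n}\begin{pmatrix}a_n(s)\\ ib_n(s)\end{pmatrix}
\left(\frac1{K-k_n-is}-\frac1{K+k_n-is}\right)ds .
\end{equation}
Comparing with \eqref{e:inf} yields the sum rules
\begin{equation}\label{e:sum}
\sum_nk_nJ_n=2\pi E,\qquad\sum_nk_n\beta_n=-\pi S .
\end{equation}

\begin{lemma}\label{l:comb}
For every open gap, $b_n\geq0$ on $[0,h_n]$, and $k_n^2h_n^2\leq2E$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:dc} along KdV to $g(z)$ and $g(\tilde z)$. By \eqref{e:F12},
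\[
(\tilde z-z)\av{g(z)g(\tilde z)}=f_0(z)f_1(\tilde z)-f_0(\tilde z)f_1(z).
\]
Letting $\tilde z\to z$ shows that $r=3f_1/f_0$ satisfies $\d_zr=3\av{g^2}/f_0^2>0$ on each side of the critical point of $y$. Since $\d_zY_1=r\,\d_zy$, the derivative $b_n'(s)=r(z_{\rm r}(s))-r(z_{\rm l}(s))$ is decreasing. So $b_n$ is concave. It vanishes at $0$ and at $h_n$, and is therefore nonnegative.

For the second claim, write $k=k_n$ and $h=h_n$, and let
\[
\Xi(K)=K^2+2k\left(\sqrt{(K-k)^2+h^2}-\sqrt{(K+k)^2+h^2}+2k\right)=K^2+2k^2h^2K^{-2}+\mathcal O(K^{-4}).
\]
Then $\Im\Xi$ is harmonic in the quadrant minus the $n$th slit, and it vanishes on the axes. On the slit it equals $2ks-2k\Im\sqrt{(2k+is)^2+h^2}\geq0$. Thus $\Im\Xi\geq0$ in the quadrant. Since $\Im z=0$ on the axes and on all slits, the maximum principle gives $\Im(\Xi-z)\geq0$. As $\Im K^{-2}<0$ in the quadrant, \eqref{e:inf} implies $2k^2h^2\leq4E$.
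\end{proof}

\begin{proposition}[Cumulative Velocity Bound]\label{p:flux}
If $k_j\geq1$ and $E\leq1$, then
\[
\sum_{n\geq j}\int_{\Gamma_n}Y_1\,dz\geq3\sum_{n\geq j}k_n^2J_n-(2E-S)V_j .
\]
\end{proposition}

\begin{proof}
Let $\Lambda=\Im(\Omega-K^3)$, so that $Y_1=3k_n^2y-y^3+\Lambda$ on $\Gamma_n$. For $n\geq j$, Lemma \ref{l:comb} gives $y^2\leq2E$. It is therefore enough to prove
\begin{equation}\label{e:goal}
\sum_{n\geq j}\int_{\Gamma_n}\Lambda\,dz\geq SV_j .
\end{equation}
For $s,s'>0$ let $A=(s-s')^2$ and $B=(s+s')^2$, and define
\[
\cK(d)=\frac1{2\pi}\left(\frac d{d^2+A}-\frac d{d^2+B}\right)=\frac{2ss'}\pi\,\frac d{Q(d)},\qquad Q(d)=(d^2+A)(d^2+B),
\]
with $\cK(0)=0$. Put $\cK_{nm}=\cK(k_n-k_m)-\cK(k_n+k_m)$.

Let $\bar\Lambda(s)$ and $\bar z(s)$ be the means of the values of $\Lambda$ and $z$ on the two sides of the $n$th slit. In \eqref{e:cauchy}, take the imaginary part of the second line. Take the real part of the first line, differentiate it along the slit, and integrate by parts. The $n$th slit itself contributes only the jumps to these two quantities, so
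\[
\bar\Lambda(s)=\sum_m\int_0^{h_m}\cK_{nm}\,b_m(s')\,ds',\qquad
-\bar z'(s)=2s-\sum_m\int_0^{h_m}\cK_{nm}\,a_m'(s')\,ds' .
\]
The values on the two sides are $\bar\Lambda\pm\frac12b_n$ and $\bar z\pm\frac12a_n$. Hence
\begin{equation}\label{e:pair}
\int_{\Gamma_n}\Lambda\,dz=-\int_0^{h_n}\left(\bar\Lambda a_n'+b_n\bar z'\right)ds=2\beta_n+\sum_m\iint\cK_{nm}\,d\pi_{nm},
\end{equation}
where
\[
d\pi_{nm}=-\left(a_n'(s)b_m(s')+b_n(s)a_m'(s')\right)ds\,ds' .
\]
By Lemma \ref{l:comb} this measure is nonnegative. It is symmetric under $(n,s)\leftrightarrow(m,s')$, and $\iint ss'\,d\pi_{nm}=J_n\beta_m+\beta_nJ_m$.

We now sum \eqref{e:pair} over $n\geq j$. For $m\geq j$, the terms $\cK(k_n-k_m)$ cancel in pairs because $\cK$ is odd, while
\[
\cK(k_n+k_m)\leq\frac{2ss'}{\pi(k_n+k_m)^3}\leq\frac{k_mss'}\pi .
\]
For $m<j$, put $d_1=k_n-k_m>0$ and $d_2=k_n+k_m$. Then
\[
\frac{d_2}{Q(d_2)}-\frac{d_1}{Q(d_1)}=2k_m\,\frac{AB-d_1d_2\left(A+B+d_1^2+d_1d_2+d_2^2\right)}{Q(d_1)Q(d_2)} .
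\]
If $A\leq d_1d_2$, this is nonpositive. Otherwise $Q(d_2)\geq(d_2^2+d_1d_2)^2=4k_n^2d_2^2\geq4$, and since $AB\leq Q(d_1)$ the expression is at most $k_m/2$. In both cases $\cK_{nm}\geq-k_mss'/\pi$. Using \eqref{e:sum}, we conclude that
\[
\sum_{n\geq j}\int_{\Gamma_n}\Lambda\,dz\geq2\sum_{n\geq j}\beta_n-\frac1\pi\sum_{n\geq j}\sum_mk_m\left(J_n\beta_m+\beta_nJ_m\right)
=2(1-E)\sum_{n\geq j}\beta_n+SV_j .
\]
This proves \eqref{e:goal}.
\end{proof}

\subsection{Lyapunov Functions \& Convergence}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
(i) As noted in Section \ref{S:hill}, we may assume that $q$ is finite-gap. The bound on $\dot E$ is Lemma \ref{l:energy}. Let $j>n_*$, so that $k_j\geq1$, and suppose first that $E\leq1$. By \eqref{e:sos}, $G\leq2-2w-4E$. Propositions \ref{p:av} and \ref{p:flux} then give
\[
\dot V_j\leq(2-4E)V_j-\frac23\sum_{n\geq j}\int_{\Gamma_n}Y_1\,dz\leq-\left(2(k_j^2-1)+\tfrac83E+\tfrac23S\right)V_j .
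\]
By Lemma \ref{l:energy}, $-\frac23S\leq E-\frac12\dot E$. Therefore
\[
\dot V_j+\tfrac12\dot EV_j\leq-\left(2(k_j^2-1)+\tfrac53E\right)V_j .
\]
If $E>1$, then $\dot E<0$ and $G\leq1-4E\leq-3E$, so the first bound in \eqref{e:lyap} holds again.

For the total action, note that $w^2+(z+1-2w)^2\geq\frac15(z+1)^2$. Put $A(z)=2-\frac15(z+1)^2$. When $0\leq A\leq2$, the maximum of $Ay-\frac49y^5$ over $y\geq0$ is $\frac45A(9A/20)^{1/4}\leq\frac45A$. Hence
\[
\dot V_1+V_1\leq\sum_n\int_{\Gamma_n}\left(Ay-\tfrac49y^5\right)dz\leq\frac45\int_\RM A_+\,dz=\frac{32\sqrt{10}}{15}<\frac{27}4 .
\]

(ii) Along a solution, the series for $E$ and $V_j$ may be differentiated term by term. Indeed, $\sum n|\dot J_n|$ converges uniformly on compact subsets of $H^4_0$, by Proposition \ref{p:birk} and the Cauchy-Schwarz inequality. By (i), $\limsup E\leq\frac9{64}$ and $\limsup V_1\leq\frac{27}4$. For $j>n_*$ we have $2\pi E\geq V_j$, so (i) also gives
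\begin{equation}\label{e:tail}
V_j(\tau)\to0,\qquad V_j(\tau)\leq e^{E(0)/2}V_j(0).
\end{equation}
The sums $\sum_{n>n_*}n^9J_n$ and $\sum_{j>n_*}j^8V_j$ are comparable, so both tend to zero by dominated convergence. The trajectory is thus precompact, and its limit points lie in $\cF_L$.

By \eqref{e:Gn}, closed gaps stay closed and open gaps stay open. Finite-gap data therefore generate solutions by Peano's theorem, and these are global by (i). Solutions for general data follow by truncation, since \eqref{e:tail} provides compactness. Since $G_n(0)>0$ for $n\leq n_*$, a solution with small positive $J_1,\dots,J_{n_*}$ and no other actions extends to all negative times and tends to $0$ there. This proves optimality.

(iii) Let $q\in\cF_L$. We first bound the top of the last open gap. For real $K>1$ and $k_n<1$,
\[
\Re\left(\frac1{K-k_n-is}-\frac1{K+k_n-is}\right)\leq\frac{2k_n}{K^2-k_n^2}.
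\]
By \eqref{e:cauchy} and \eqref{e:sum}, $z(K)\leq K^2+4E/(K^2-1)$. Taking $K^2=\frac74$ shows that all open gaps lie below $z=\frac52$.

Next we bound $Z=-z_0$. Let $p$ be the logarithmic derivative of the ground state. Then $q=p'+p^2-Z/4$, so the mean of $p^2$ is $Z/4$. For $\zeta=\sqrt{z+Z}>0$, equation \eqref{e:hill} is equivalent to
\[
\psi'=p\psi+\tfrac\zeta2\tilde\psi,\qquad\tilde\psi'=-\tfrac\zeta2\psi-p\tilde\psi .
\]
Solutions grow at a rate no larger than the mean of $|p|$, and hence $y\leq\sqrt Z$. As a function of $\zeta$, $K$ extends analytically to the upper half-plane, with $K=\zeta-Z/(2\zeta)+\cdots$ at infinity. Its imaginary part on the real axis is the even extension of $y$, where we set $y=0$ on the bands. Cauchy's formula gives $\int_0^\infty y\,d\zeta=\pi Z/4$. Since $0\leq y\leq\sqrt Z$,
\[
\frac{27}4\geq V_1=\int_0^\infty2\zeta y\,d\zeta\geq\frac1{\sqrt Z}\left(\int_0^\infty y\,d\zeta\right)^2=\frac{\pi^2}{16}Z^{3/2}.
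\]
Thus $Z<5$.

All open gaps therefore lie in $[z_0,\frac52]\subset[-5,\frac52]$. The trace formula in \eqref{e:trace} gives $2z_0-\frac52\leq4q\leq\frac52$, which is the stated bound on $q$. The gaps have total length at most $\frac{15}2$, so the product in \eqref{e:trace} is bounded on $|z|=10$ by an absolute constant. Hence $|g_j|\leq C10^j$. The bounds on $\d_x^mq$ follow by induction from the form of $g_j$, with interpolation for odd $m$.

(iv) Now $n_*=1$. By Hochstadt's theorem \cite{Ho}, the potentials with only the first gap open are the cnoidal waves of minimal period $L$. These are the translates of
\[
q=-2k_1^2\sum_{m\geq1}\frac{m\cos(mk_1x)}{\sinh(m\alpha)},\qquad\alpha>0 .
\]
The action $J_1=2\pi E/k_1$ decreases in $\alpha$. Moreover $\dot E=2(D_1-D_2)$, and
\[
\frac{D_2}{D_1}=k_1^2\,\frac{\sum m^6\sinh^{-2}(m\alpha)}{\sum m^4\sinh^{-2}(m\alpha)} .
\]
The $\alpha$-derivative of this ratio is a negative multiple of the covariance of the two increasing sequences $m^2$ and $m\coth(m\alpha)$. So the ratio decreases strictly, from $\infty$ to $k_1^2<1$. It follows that there is $J_*>0$ such that, on the one-gap family, $G_1>0$ for $0\leq J_1<J_*$ and $G_1<0$ for $J_1>J_*$. The potential with $J_1=J_*$ is $q_L$.

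Along any solution, (ii) shows that $G_1(J(\tau))-G_1(J_1(\tau),0,0,\dots)\to0$. Since $\frac d{d\tau}\log J_1=G_1$, we conclude that $J_1\to J_*$ whenever $J_1(0)>0$.
\end{proof}

\section{The Vanishing Noise Limit}\label{S:noise}

In this section constants may depend on $L$, and $0<\nu\leq1$, $0\leq\sigma\leq1$. Equation \eqref{e:sq} is semilinear parabolic. It defines a Feller process in $H^m_0$ whose paths are smooth in $x$ for $t>0$; see \cite{DE}, whose arguments are unaffected by the third-order term. In the slow time $\tau$, its generator is
\[
F\mapsto\nu^{-1}dF\,X+dF\,Pq+\sigma^2\cD F,\qquad X=6qq_x-q_{xxx},\quad\cD F=\frac12\sum_i\gamma_i^2\,d^2F(e_i,e_i).
\]

\subsection{Uniform Moment Bounds}

Let $\|q\|_m^2$ be the spatial mean of $(\d_x^mq)^2$. The polynomial KdV integral $\cH_m$ equals $\frac12\|q\|_m^2$ plus integrals of monomials with $r\geq3$ factors, $2m+4-2r$ derivatives in total, and at most $m-1$ derivatives on each factor \cite{KP}. For some $M=M(m)$ we have
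\begin{equation}\label{e:Hm}
\begin{aligned}
\left|\cH_m-\tfrac12\|q\|_m^2\right|&\leq\tfrac14\|q\|_m^2+C(1+E)^M,\\
d\cH_m\,Pq+|\cD\cH_m|&\leq-\tfrac12\|q\|_{m+2}^2+C(1+E)^M .
\end{aligned}
\end{equation}
Indeed, the higher-order monomials in $d\cH_m\,Pq$ carry $a\leq2m+8-2r$ derivatives. After integration by parts, the Gagliardo-Nirenberg inequality bounds each by $C\|q\|_{m+2}^\theta\|q\|_0^{r-\theta}$, with $(m+2)\theta=a+\frac r2-1<2(m+2)$. The remaining terms are estimated in the same way.

\begin{lemma}\label{l:mom}
For all $m,p\in\NM$ there is $C>0$, independent of $\nu$ and $\sigma$, such that $\int\|q\|_m^p\,d\mu\leq C$ for all $\mu\in\mathcal M_{\nu,\sigma}$.
\end{lemma}

\begin{proof}
We start with the background method of \cite{Go,KTZ}. Let $\varrho\geq0$ be smooth and periodic, with integral one, and supported in an interval of length $1/(3L)$. Let $\varphi$ have mean zero and satisfy $\varphi'=L\varrho-1$. For $\tilde q$ of mean zero we have $\int\varphi'\tilde q=L\int\varrho\tilde q$, and bounding the variance of $\tilde q$ with respect to $\varrho$ gives
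\[
3\int\varphi'\tilde q^2\leq-3\int\tilde q^2+\int\tilde q_x^2+\frac3L\left(\int\varphi'\tilde q\right)^2 .
\]
Put $\tilde q=q-\nu\varphi(\cdot-\xi(\tau))$, where $\nu\,d\xi/d\tau=-\frac3L\int\varphi'(\cdot-\xi)\tilde q$. Suppressing the shift, the drift of $\frac12\int\tilde q^2$ is at most
\[
3\int\varphi'\tilde q^2-\frac3L\left(\int\varphi'\tilde q\right)^2+\int\left(\tilde q_x^2-\tilde q_{xx}^2\right)+\int\tilde q\left(6\nu\varphi\varphi'-\varphi'''+\nu P\varphi\right)+C\leq C-\int\tilde q^2 .
\]
It\^o's formula for powers of $\int\tilde q^2$ now gives $\limsup_{\tau\to\infty}\mathbb E\|q\|_0^p\leq C_p$ for every initial datum.

Since $d\cH_m\,X=0$, It\^o's formula and \eqref{e:Hm} then give
\[
\limsup_{T\to\infty}\frac1T\int_0^T\mathbb E\|q\|_{m+2}^2\,d\tau\leq C_m
\]
for every smooth initial datum. Truncating the integrands and using stationarity transfers both bounds to $\mu$. The other moments follow by interpolation.
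\end{proof}

Fix $\cH=\cH_5+A(1+E)^M$ with $A$ large. By \eqref{e:Hm} and Lemma \ref{l:energy},
\begin{equation}\label{e:H}
\cH\geq\tfrac14\|q\|_5^2,\qquad\dot\cH\leq C-c\,\cH .
\end{equation}
We call $F$ \emph{admissible} in either of two cases. In the first, $F=\chi(\cH)f$, where $\chi\in C_c^\infty(\RM)$ and $f$ is smooth on $H^4_0$. In the second, $F=\Theta(\cH)$, where $\Theta$ is smooth with $\Theta'$ and $\Theta''$ bounded. The sublevel sets of $\cH$ are precompact in $H^4_0$, so $f$ and its derivatives are bounded on them. Thus, for admissible $F$, each term of the generator is continuous and polynomially bounded on a sufficiently high Sobolev space. By Lemma \ref{l:mom}, the measures in $\mathcal M_{\nu,\sigma}$ are tight in every $H^m_0$, and we may pass to weak limits in the integrals of these terms.

\subsection{Averaging \& Concentration}

\begin{proof}[Proof of Theorem \ref{T:pde}]
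Let $\mu_\sigma$ be any weak limit of measures in $\mathcal M_{\nu,\sigma}$ as $\nu\to0$. Let $\mu_0$ be any weak limit of such measures $\mu_\sigma$ as $\sigma\to0$. By the portmanteau theorem, it suffices to locate the support of $\mu_0$. For admissible $F$, stationarity gives in the limit
\begin{equation}\label{e:stat}
\int dF\,X\,d\mu_\sigma=0,\qquad\text{and}\qquad\int\left(dF\,Pq+\sigma^2\cD F\right)d\mu_\sigma=0\quad\text{if $F$ is rotation invariant}.
\end{equation}

\smallskip\noindent\emph{Step 1: for $\sigma>0$, resonant tori have $\mu_\sigma$-measure zero.}
Let $f$ be analytic and rotation invariant on $H^4_0$. Use $F=\chi(\cH)\sqrt{f^2+\kappa^2}$, with $\chi\geq0$, in \eqref{e:stat}. All terms are bounded uniformly in $\kappa\in(0,1]$, except the nonnegative term
\[
\sigma^2\chi(\cH)\frac{\kappa^2}{2(f^2+\kappa^2)^{3/2}}\sum_i\gamma_i^2(df\,e_i)^2 .
\]
On $\{f=0\}$ this term carries the factor $1/\kappa$. Letting $\kappa\to0$ and recalling that all $\gamma_i\neq0$, we find
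\begin{equation}\label{e:null}
\mu_\sigma\{f=0,\ df\neq0\}=0 .
\end{equation}

Let $\ell\neq0$ be a finitely supported integer sequence and let $f=\sum\ell_n\omega_n$. Suppose that $f(q)=0$ and that $v_n\neq0$ whenever $\ell_n\neq0$. The radial derivatives $|v_n|\d_{|v_n|}$ preserve the class of invariant analytic functions. We claim that not all iterated radial derivatives of $f$ vanish at $q$. If they did, then by analyticity $f$ would vanish at every point obtained from $q$ by rescaling finitely many coordinates. By continuity, it would vanish at every point supported on $\{n:\ell_n\neq0\}$. This contradicts the expansion of $\omega_n$ in Proposition \ref{p:birk}.

So some iterated radial derivative of $f$, possibly $f$ itself, vanishes at $q$ and has nonzero differential there. There are countably many such functions, and \eqref{e:null} applies to each of them.

\smallskip\noindent\emph{Step 2: $\mu_\sigma$ is rotation invariant.}
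Let $v^\ell$ be the product of the factors $v_n^{\ell_n}$ for $\ell_n>0$ and $\bar v_n^{|\ell_n|}$ for $\ell_n<0$. Let $\phi$ be a smooth function of finitely many actions, and take $F=\chi(\cH)\phi\,v^\ell$. Then $dF\,X=i(\ell\cdot\omega)F$. By \eqref{e:stat},
\[
\int\chi(\cH)\,\phi\,(\ell\cdot\omega)\,v^\ell\,d\mu_\sigma=0 .
\]
This extends to all bounded Borel functions $\phi$ of the actions. The factor $\ell\cdot\omega$ is a function of the actions, and by Step 1 it is nonzero almost everywhere on $\{v^\ell\neq0\}$. Hence all nontrivial Fourier coefficients of the conditional measures on the tori vanish, and these are Haar measures.

\smallskip\noindent\emph{Step 3: $\mu_0$ is supported in $\cF_L$.}
Rotation invariance passes to the limit $\mu_0$. So \eqref{e:stat} gives $\int\dot F\,d\mu_0=0$ for every invariant admissible $F$.

Suppose $f$ is smooth and invariant, and $\dot f<0$ on $\{f>c\}$. Take $F=\chi(\cH/R)\Theta(f)$, where $\chi\geq0$ equals $1$ near $0$, and $\Theta$ is smooth and bounded, constant on $(-\infty,c]$, with $\Theta'>0$ on $(c,\infty)$. The term containing $\chi'$ is $\mathcal O(1/R)$, so letting $R\to\infty$ gives $\mu_0\{f>c\}=0$. By Theorem \ref{T:main}(i), this applies to
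\[
(f,c)=\left(E,\tfrac9{64}\right),\qquad\left(V_1,\tfrac{27}4\right),\qquad\left(e^{E/2}V_{n_*+1},0\right).
\]
This proves the first assertion of the theorem. Steps 2 and 3 apply equally when $\sigma=0$, provided the conclusion of Step 1 is assumed. This proves the last assertion.

\smallskip\noindent\emph{Step 4: $\int G_n\,d\mu_0\leq0$ for every $n$.}
By \eqref{e:H}, choose $R$ so that $\dot\cH\leq-1$ for $\cH\geq R$. Use $\Theta(\cH)$ in \eqref{e:stat}, with $\Theta'\geq0$ equal to $0$ below $R$ and to $1$ above $2R$. This gives $\mu_\sigma\{\cH\geq2R\}\leq C\sigma^2$.

Now take $F=\chi(\cH)\log(J_n+\kappa)$, where $\kappa=\sigma^3$, $0\leq\chi\leq1$ and $\chi=1$ on $[0,3R]$. The terms of \eqref{e:stat} in which the logarithm is not differentiated are supported in $\{\cH\geq3R\}$. By the Cauchy-Schwarz inequality they contribute $\mathcal O(\sigma|\log\sigma|)$.

Put $a=\sum\gamma_i^2|dv_n\,e_i|^2$, which is at least some $c>0$ on the support of $\chi(\cH)$. Since $J_n=|v_n|^2$,
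\[
\cD\log(J_n+\kappa)=\frac{\kappa a}{(J_n+\kappa)^2}+\frac{\Re(\bar v_n\alpha_1)}{J_n+\kappa}-\frac{\Re(\bar v_n^2\alpha_2)}{(J_n+\kappa)^2},
\]
and the mixed term in $\cD F$ has the form $\chi'(\cH)\Re(\bar v_n\alpha_3)/(J_n+\kappa)$. Here the $\alpha_i$ are smooth functions on $H^4_0$. Average over the phase of $v_n$, which is allowed by Step 2. By Taylor's formula, $\bar v_n\alpha_1$ and $\bar v_n\alpha_3$ become $\mathcal O(J_n)$, and $\bar v_n^2\alpha_2$ becomes $\mathcal O(J_n^2)$. These three terms therefore contribute $\mathcal O(\sigma^2)$, and
\[
\int\chi(\cH)\left(\frac{J_nG_n}{J_n+\kappa}+\frac{c\sigma^2\kappa}{(J_n+\kappa)^2}\right)d\mu_\sigma\leq o(1).
\]
Since $G_n$ is bounded on the support of $\chi(\cH)$,
\[
\frac{\kappa|G_n|}{J_n+\kappa}\leq\frac{c\sigma^2\kappa}{(J_n+\kappa)^2}+\frac{C\kappa}{\sigma^2}.
\]
Hence $\int\chi(\cH)G_n\,d\mu_\sigma\leq o(1)$. The claim follows, because $\chi(\cH)=1$ on the support of $\mu_0$.

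\smallskip\noindent\emph{Step 5: the case $L\leq4\pi$.}
By Step 3, $\mu_0$ is carried by a bounded part of the one-gap family, and $\int\Theta'(J_1)\dot J_1\,d\mu_0=0$ for all smooth $\Theta$. Hence $\dot J_1=0$ almost everywhere. By the proof of Theorem \ref{T:main}(iv), $\mu_0$ is then carried by $0$ and the translates of $q_L$. Since $G_1(q_L)=0$ and $G_1(0)>0$, Step 4 shows that $\mu_0\{0\}=0$.
\end{proof}

\appendix
\section{Proof of the Averaging Identity}\label{A:alg}

Here we derive \eqref{e:cj}. For a differential polynomial $f$ in $q$, write $\{f\}=\av{gf}$. Multiplying the equation $g'''=(4q-z)g'+2q'g$ by $q'$ and averaging gives
\begin{equation}\label{a:0}
\{q''''\}=\{2q'^2+4qq''-zq''\}.
\end{equation}
By \eqref{e:Fj} and integration by parts, $(2j+1)f_j=\{B_j+6\dot B_j''-2(4q-z)\dot B_j\}$. For $j=3$ the right side is
\[
\{7z^3-14z^2q-14zq^2+18zq''-28q^3+62q'^2+68qq''-10q''''\}.
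\]
Using \eqref{a:0} in this case, we obtain $f_0=\{1\}$ and
\begin{align}
f_1&=\{z-2q\},\label{a:1}\\
f_2&=\{z^2-2zq-2q^2+2q''\},\label{a:2}\\
f_3&=\{z^3-2z^2q-2zq^2+4zq''-4q^3+6q'^2+4qq''\}.\label{a:3}
\end{align}

Next we apply Lemma \ref{l:dc} three times, with the fluxes \eqref{e:F12}. We take $(g,q)$ along KdV, then $(g,q^2)$ along KdV, and then $(g,q)$ along the flow $q_t=\frac12g_3'$. This gives
\begin{align}
\{3q^2-q''-zq\}&=Ef_0,\label{a:4}\\
\{10q^3-3q'^2-6qq''-3zq^2\}&=(4S+3D_1)f_0-3Ef_1,\label{a:5}\\
\{4q^3-3q'^2-4qq''+2zq^2-zq''-z^2q\}&=(2S+D_1)f_0.\label{a:6}
\end{align}
For \eqref{a:6} we used \eqref{a:0}, the value $\av{g_3}=20S+10D_1$, and
\[
\av{qF_2[g]}=\{5z^2q-10zq^2+4zq''-10q^3+12q'^2+14qq''\}.
\]

Equations \eqref{a:1}, \eqref{a:2} and \eqref{a:4} yield
\begin{equation}\label{a:7}
\{q\}=\tfrac12(zf_0-f_1),\qquad\{q''\}=\tfrac34f_2-zf_1+\left(\tfrac14z^2+\tfrac12E\right)f_0 .
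\end{equation}
Adding \eqref{a:3} to \eqref{a:6}, and subtracting five times \eqref{a:6} from twice \eqref{a:5}, we get
\begin{align*}
\{3q'^2\}&=f_3-z^3f_0+\{3z^2q-3zq''\}+(2S+D_1)f_0,\\
\{9q'^2+8qq''\}&=\{16zq^2-5zq''-5z^2q\}+(D_1-2S)f_0-6Ef_1 .
\end{align*}
Substituting these in \eqref{a:0},
\[
\{q''''\}=\{8zq^2-zq''-5z^2q\}+\tfrac56(z^3f_0-f_3)-\tfrac13(8S+D_1)f_0-3Ef_1 .
\]
Finally, \eqref{a:4} and \eqref{a:7} turn this into
\[
\{q''''\}=-\tfrac56f_3+\tfrac54zf_2-\left(\tfrac12z^2+3E\right)f_1+\left(\tfrac1{12}z^3+\tfrac72Ez-\tfrac13(8S+D_1)\right)f_0 .
\]
Adding the formula for $\{q''\}$ in \eqref{a:7} gives \eqref{e:cj}.

\end{document}
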